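\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bz}{\mathbf z}
\newcommand{\bU}{\mathbf U}
\newcommand{\tU}{\widetilde{\mathbf U}}
\newcommand{\bff}{\mathbf f}
\newcommand{\be}{\mathbf e}
\newcommand{\bN}{\mathbf N}
\newcommand{\bL}{\bm\Lambda}
\newcommand{\dd}{\,\mathrm d}
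\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}

\begin{document}

\title[Fluid-structure interaction without bending]{Global regularity up to contact for a viscous fluid interacting with a visco-elastic string}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two-dimensional Navier--Stokes equations in a channel whose upper wall is a visco-elastic string. The wall obeys a strongly damped wave equation and has no bending stiffness, so the energy does not bound its slope.

We prove that, for data of any size, a strong solution exists for as long as the string does not touch the bottom. In particular, it is global if the initial energy lies below an explicit threshold, which grows quadratically with the depth. Until now, large-data regularity was known only for walls with bending stiffness.

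The proof has three parts: {\bf (i)} an estimate for the Stokes traction on a graph, with explicit dependence on the slope, {\bf (ii)} an acceleration estimate which produces a Lipschitz bound for the wall instead of assuming one, and {\bf (iii)} a weak-strong uniqueness theorem in which the wall of the weak solution is merely an $H^1$-graph.
\end{abstract}

\maketitle

\section{Introduction}

In a fixed smooth planar domain, solutions of the Navier--Stokes equations are unique and remain regular, whatever the size of the data \cite{La}. If part of the boundary is an elastic wall, the corresponding statement is that regularity persists until the wall touches another part of the boundary. A basic family of models for the height $h$ of such a wall is
\begin{equation}\label{eq:family}
\varrho_s h_{tt}-\gamma h_{txx}-\beta h_{xx}+\alpha h_{xxxx}=\phi ,
\end{equation}
where $\phi$ is the force exerted by the fluid. Grandmont and Hillairet \cite{GH} obtained global strong solutions when both the bending stiffness $\alpha$ and the viscosity $\gamma$ of the wall are positive. In \cite[Section 2.1]{GH} they asked whether these two assumptions can be dropped. The assumption $\gamma>0$ has since been removed \cite{SSu,Liu}.

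\emph{In this paper we solve the regularity problem in the other case, $\alpha=0$ and $\gamma>0$.} Up to a term of order zero, this is the generalized string model of arterial walls \cite{QTV}.

The two cases are of a different nature. If $\alpha>0$, the energy bounds $h$ in $H^2$. The fluid domains are then uniformly of class $C^{1,1/2}$, and elliptic theory applies with uniform constants away from contact. If $\alpha=0$, the energy bounds $h$ only in $H^1$. Corners, vertical tangents and cusps are all compatible with this bound, and one has to show that none of them forms.

We follow the strategy by which Breit, Mensah, Schwarzacher and Su \cite{BMSS} established a Ladyzhenskaya--Prodi--Serrin criterion for shells in three dimensions. Its core is an \emph{acceleration estimate}. The fluid is tested with a time derivative that follows the wall, and the wall with its acceleration. A second test of the wall equation, with the Laplacian of its velocity, supplies the missing spatial regularity. The fluid stress appearing there is bounded by the fluid acceleration through the steady Stokes system at each fixed time. In \cite{BMSS} this last step requires the wall to stay in $C^1$, which is a hypothesis of the theorem. We show that in two dimensions the dependence of this step on the slope is mild enough for the estimate to close without any such hypothesis.

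\subsection{Analysis of fluid-structure interactions}
Weak solutions up to contact were constructed for plates in \cite{CDEG} and for two-dimensional models of arteries in \cite{MC}. For beams, weak solutions which allow contact were obtained in \cite{CGH}.

For walls without bending stiffness, strong solutions are known for short times or small data. We refer to Beir\~ao da Veiga \cite{BdV} and Lequeurre \cite{Le} for the damped wave equation, and to Grandmont, Hillairet and Lequeurre \cite{GHL} for the undamped one.

All large-data regularity results for such walls that we know of use bending stiffness. Damped beams are treated in \cite{GH}, where contact is also excluded, and curved damped shells are treated up to geometric degeneracy in \cite{Br}. For undamped beams, Schwarzacher and Su \cite{SSu} proved regularity up to contact, and Liu \cite{Liu} has recently excluded contact. Perfectly elastic shells are studied in \cite{BMSS2}.

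The same restriction appears in the theory of uniqueness. The results of \cite{GGP,SS} concern structures with bending energy, and the weak-strong uniqueness theorem of \cite{BMSS} assumes in addition that the wall of the weak solution is Lipschitz.

\subsection{The fluid-structure interaction problem}
Let $\T=\R/\mathbb Z$. For a positive function $h$ on $\T$ we set
\[
\Omega_h=\{(x,y):x\in\T,\ 0<y<h(x)\},\qquad \bN=(-h_x,1).
\]
The velocity $\bu$ and the pressure $p$ of the fluid solve
\begin{equation}\label{eq:fluid}
\varrho_f(\partial_t\bu+\bu\cdot\nabla\bu)=\mu\Delta\bu-\nabla p,\qquad \Div\bu=0\qquad\text{in }\Omega_{h(t)}.
\end{equation}
With the Cauchy stress $\bm\tau=\mu(\nabla\bu+\nabla\bu^\intercal)-p\mathbb I$, the height of the string solves
\begin{equation}\label{eq:string}
\varrho_sh_{tt}-\gamma h_{txx}-\beta h_{xx}=\phi:=-\be_2\cdot\bm\tau(t,x,h(t,x))\bN\qquad\text{on }\T.
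\end{equation}
The fluid adheres to both walls:
\begin{equation}\label{eq:bc}
\bu(t,x,0)=0,\qquad \bu(t,x,h(t,x))=h_t(t,x)\be_2 .
\end{equation}
The constants $\varrho_f,\varrho_s,\mu,\gamma,\beta$ are positive. The initial values $(\bu_0,h_0,h_1)$ of $(\bu,h,h_t)$ satisfy
\begin{equation}\label{eq:data}
\begin{gathered}
h_0\in H^2(\T),\quad \min h_0>0,\quad h_1\in H^1(\T),\quad \bu_0\in H^1(\Omega_{h_0}),\\
\Div\bu_0=0,\quad \bu_0(x,0)=0,\quad \bu_0(x,h_0(x))=h_1(x)\be_2 .
\end{gathered}
\end{equation}
The mean depth and the initial energy are
\[
\bar h=\int_\T h_0\dd x,\qquad E_0=\frac{\varrho_f}2\int_{\Omega_{h_0}}|\bu_0|^2+\frac12\int_\T\big(\varrho_s|h_1|^2+\beta|\partial_xh_0|^2\big).
\]

\subsection{Main result}
Strong and weak solutions are introduced in Definitions \ref{def:strong} and \ref{def:weak}. The following is a short version of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:intro}
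For all data satisfying \eqref{eq:data}, the system \eqref{eq:fluid}--\eqref{eq:bc} has a strong solution on an interval $[0,T^*)$ such that
\[
\text{either}\quad T^*=\infty\qquad\text{or}\qquad\lim_{t\to T^*}\min_\T h(t)=0 .
\]
Every weak solution with the same data coincides with it.
\end{theorem}

\begin{corollary}\label{cor:intro}
If $E_0<6\beta\bar h^2$, then $T^*=\infty$.
\end{corollary}

The corollary places no restriction on the maximal slope of $h_0$, on its curvature or on $\nabla\bu_0$. Moreover, lowering the bottom and extending $\bu_0$ by zero does not change $E_0$. Hence any given data produce a global strong solution in a sufficiently deep channel. An energy threshold of this type was used in \cite{BKLM} for weak solutions of a fluid-plate system.

\begin{remark}
We do not decide whether the string can reach the bottom when $E_0\geq6\beta\bar h^2$. The distance estimates of \cite{GH,Liu} rely on bending stiffness. Theorem \ref{thm:intro} rules out every other way in which a strong solution could cease to exist.
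\end{remark}

Let us explain why the acceleration estimate closes. Write $\dot\bu=\partial_t\bu+\bu\cdot\nabla\bu$, let $D$ be the rate of dissipation, and let $M=1+\|h_x\|_{L^\infty}$. We prove that
\begin{equation}\label{eq:key}
\|\phi\|_{L^2}^2\lesssim\|\dot\bu\|_{L^2}^2+M^4D,
\end{equation}
with a constant that depends only on the upper and lower bounds of $h$. The coefficient of $\|\dot\bu\|_{L^2}^2$ does not depend on the slope, so this term can be absorbed. Interpolation with the energy gives $M^4\lesssim1+\|h_{xx}\|_{L^2}^2$, and $D$ is integrable in time. Thus the second term is linear in the second-order energy, as Gr\"onwall's lemma requires. The convective term is handled by a logarithmic Sobolev inequality, for which any polynomial dependence on $M$ suffices.

Estimate \eqref{eq:key} comes from two Rellich identities, one for the vorticity and one for the pressure. Such identities are classical for the Stokes system in Lipschitz domains \cite{FKV}. For harmonic functions, Agrawal and Alazard \cite{AA} showed that they give bounds which are explicit in the slope. Proposition \ref{prop:stokes} is a counterpart of their result for the inhomogeneous Stokes system.

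For uniqueness we move the strong solution towards the geometry of the weak one, as in \cite{SS,BMSS}. Since the weak domain need not be Lipschitz, we do not map onto it. We map onto a regular subdomain and leave a gap whose width is \emph{quadratic} in the distance between the two walls. The relative energy can absorb a gap of this size.

\subsection{Organization of the paper}
Section \ref{sec:prelim} fixes the notation and the notions of solution. Section \ref{sec:stokes} contains the steady estimates, and Section \ref{sec:acc} the acceleration estimate. In Section \ref{sec:loc} we construct strong solutions by letting $\alpha\to0$. Weak-strong uniqueness is proved in Section \ref{sec:ws}, and the results are combined in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
We take $\varrho_f=\varrho_s=\mu=\gamma=1$; other positive values change only the constants. We write $a\lesssim b$ if $a\leq Cb$, and each section specifies what $C$ may depend on. The symbol $\|\cdot\|$ denotes the $L^2$-norm over $\T$ for functions of $x$, and over the fluid domain for functions of $(x,y)$. Traces are measured with respect to $\mathrm dx$, not arc length:
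\[
\|g\|_\Gamma=\|g(\cdot,h(\cdot))\|_{L^2(\T)},\qquad \|g\|_B=\|g(\cdot,0)\|_{L^2(\T)}.
\]
We abbreviate $V=h_t$ and $\omega=\curl\bu=\partial_xu_2-\partial_yu_1$. Repeated indices are summed. Given $\delta>0$, we fix a smooth function $\chi=\chi(y)$ with values in $[0,1]$, equal to $0$ for $y\leq\delta/4$ and to $1$ for $y\geq\delta/2$.

\subsection{Function spaces}
If $g\in H^1(\T)$ has zero mean, Fourier series give
\begin{equation}\label{eq:12}
\|g\|_{L^\infty}^2\leq\tfrac1{12}\|g_x\|^2 .
\end{equation}
On the strip $S_K=\T\times(0,K)$ we have
\begin{equation}\label{eq:strip}
\sup_{x}\|g(x,\cdot)\|_{L^2(0,K)}\lesssim\|g\|_{H^1(S_K)},\qquad
\|g\|_{L^4(S_K)}^2\lesssim\|g\|_{L^2(S_K)}\|g\|_{H^1(S_K)}.
\end{equation}
On the torus $\T_K^2=\T\times(\R/(K+1)\mathbb Z)$ we use the Brezis--Wainger inequality \cite{BW} in the form
\begin{equation}\label{eq:BW}
\|g\|_{L^\infty}^2\lesssim1+\|g\|_{H^1}^2\log\big(e+\|g\|_{W^{1,4}}\big).
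\end{equation}
It follows by splitting $g$ at frequency $2^n$, which gives $\|g\|_{L^\infty}\lesssim\sqrt n\|g\|_{H^1}+2^{-n/2}\|g\|_{W^{1,4}}$ for all $n\geq1$. The constants in \eqref{eq:strip} and \eqref{eq:BW} depend only on $K$.

For a function $g$ on $\Omega_h$ we put $\hat g(x,z)=g(x,zh(x))$. For $j=0,1,2$, the map $g\mapsto\hat g$ is an isomorphism from $H^j(\Omega_h)$ onto $H^j(S_1)$, with bounds depending only on $\|h\|_{H^2}+\|1/h\|_{L^\infty}$; see \cite[Section 3]{GH}. As in \cite{CDEG,CGH}, we extend velocities vertically by
\[
\bar\bu=\bu\quad\text{in }\Omega_h,\qquad\bar\bu=V\be_2\quad\text{for }y\geq h .
\]

\subsection{The concept of solutions}
For $\alpha\geq0$ we denote by $(\mathrm P_\alpha)$ the system \eqref{eq:fluid}--\eqref{eq:bc} with \eqref{eq:family} in place of \eqref{eq:string}. Our problem is $(\mathrm P_0)$. Let $I=(0,T)$.

\begin{definition}[Strong solution]\label{def:strong}
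A triple $(\bu,p,h)$ is a strong solution of $(\mathrm P_\alpha)$ on $[0,T]$ if $h>0$ on $[0,T]\times\T$,
\begin{gather*}
h\in H^1(I;H^2(\T))\cap H^2(I;L^2(\T)),\qquad\alpha h\in L^2(I;H^4(\T)),\\
\hat\bu\in H^1(I;L^2(S_1))\cap L^2(I;H^2(S_1)),\qquad\hat p\in L^2(I;H^1(S_1)),
\end{gather*}
and the equations and initial conditions hold almost everywhere. A strong solution on $[0,T^*)$ is one on $[0,T]$ for every $T<T^*$.
\end{definition}

For a strong solution, $(\hat\bu,h,V)$ is continuous in time with values in $H^1\times H^2\times H^1$. Incompressibility gives $\int_\T V=0$, and hence $\int_\T\phi=0$. Testing with $(\bu,V)$ yields the energy equality
\begin{equation}\label{eq:energy}
E(t)+\int_0^tD\dd s=E(0),
\end{equation}
where
\[
E=\tfrac12\big(\|\bu\|^2+\|V\|^2+\beta\|h_x\|^2+\alpha\|h_{xx}\|^2\big),\qquad D=\|\nabla\bu\|^2+\|V_x\|^2.
\]
The full gradient appears in $D$ because of identity \eqref{eq:phi} below. By \eqref{eq:12} and \eqref{eq:energy},
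\begin{equation}\label{eq:height}
\|h(t)-\bar h\|_{L^\infty}^2\leq\frac{E(0)}{6\beta},\qquad\|h(t)-h(s)\|_{L^\infty}^2\leq\frac{E(0)}{12}|t-s| .
\end{equation}

\begin{definition}[Weak solution]\label{def:weak}
A pair $(\bu,h)$ is a weak solution of $(\mathrm P_0)$ on $[0,T]$ if the following holds, where $K>\max h$.
\begin{itemize}
\item[(a)] We have $h\in H^1(I;H^1(\T))\cap W^{1,\infty}(I;L^2(\T))$, $h(0)=h_0$, and $h>0$ on $[0,T]\times\T$.
\item[(b)] The field $\bar\bu$ belongs to $L^\infty(I;L^2(S_K))\cap L^2(I;H^1(S_K))$, is solenoidal, and vanishes at $y=0$.
\item[(c)] Let $(\bw,\xi)$ be smooth, with $\Div\bw=0$, $\bw=0$ at $y=0$, and $\bw=\xi(t,x)\be_2$ on $\{y>h-\varepsilon\}$ for some $\varepsilon>0$. Then for a.e.\ $t$
\begin{equation}\label{eq:weak}
\begin{aligned}
\Big[\int_{\Omega_h}\bu\cdot\bw+\int_\T V\xi\Big]_0^t
&=\int_0^t\!\int_{\Omega_h}\big(\bu\cdot(\partial_t\bw+\bu\cdot\nabla\bw)-\nabla\bu:\nabla\bw\big)\\
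&\quad+\int_0^t\!\int_\T\big(V\xi_t-V_x\xi_x-\beta h_x\xi_x\big),
\end{aligned}
\end{equation}
where the bracket is evaluated at time $0$ with $(\bu_0,h_0,h_1)$.
\item[(d)] For a.e.\ $t$ we have $E(t)+\int_0^tD\dd s\leq E_0$.
\end{itemize}
\end{definition}

Strong solutions are weak solutions. Identity \eqref{eq:weak} extends to pairs which satisfy the same constraints and have only the regularity
\begin{equation}\label{eq:testclass}
\bw\in W^{1,1}(I;L^2(S_K))\cap L^2(I;H^1(S_K)),\qquad\xi\in H^1(I;L^2(\T))\cap L^2(I;H^1(\T)).
\end{equation}
To see this, extend $\bw$ by zero below the strip and by $\xi\be_2$ above it, reflect in time, shift slightly upwards and mollify. The constraints are preserved because $h$ is uniformly continuous. The convective term passes to the limit because $\bar\bu\in L^4(I\times S_K)$. By reflection and a cut-off in time, test functions defined only on a subinterval of $I$ can be extended to $I$.

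We use two results of Grandmont and Hillairet.

\begin{theorem}[{\cite[Theorem 1 and Section 3]{GH}}]\label{thm:GH}\
\begin{itemize}
\item[(a)] Let $\alpha>0$. If the data satisfy \eqref{eq:data} and $h_0\in H^3(\T)$, then $(\mathrm P_\alpha)$ has a strong solution on $[0,\infty)$.
\item[(b)] Let $h>0$ with $\|h\|_{H^2}+\|1/h\|_{L^\infty}\leq R_0$, and let $(\bu,p)\in H^2(\Omega_h)\times H^1(\Omega_h)$ solve
\begin{equation}\label{eq:stokes}
\Delta\bu-\nabla p=\bff,\quad\Div\bu=0\quad\text{in }\Omega_h,\qquad\bu(x,0)=0,\quad\bu(x,h(x))=V(x)\be_2 .
\end{equation}
Then $\|\bu\|_{H^2}+\|\nabla p\|\leq C(R_0)\big(\|\bff\|+\|V\|_{H^{3/2}}\big)$.
\end{itemize}
\end{theorem}

Part (b) will be applied only after $\|h\|_{H^2}$ has been bounded.

\section{The Stokes equations below steep graphs}\label{sec:stokes}

In this section there is no time variable. We assume that $h,V\in H^2(\T)$, that $0<\delta\leq h\leq K$, and that $(\bu,p)\in H^2(\Omega_h)\times H^1(\Omega_h)$ solves \eqref{eq:stokes}. We set
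\[
M=1+\|h_x\|_{L^\infty},\qquad D=\|\nabla\bu\|^2+\|V_x\|^2 .
\]
\emph{All constants in this section depend only on $\delta$ and $K$.}

Let $s$ be the trace of $\partial_yu_1$ on the graph of $h$. Differentiating the boundary condition along the graph and using $\Div\bu=0$, we find there
\begin{equation}\label{eq:traces}
\partial_yu_2=-\partial_xu_1=h_xs,\qquad\partial_xu_2=V_x-h_x^2s,\qquad\omega=V_x-(1+h_x^2)s .
\end{equation}
The force $\phi=p+h_x(\partial_xu_2+\partial_yu_1)-2\partial_yu_2$ can therefore be written as
\begin{equation}\label{eq:phi}
\phi=p+h_x\omega=p-\bN\cdot\nabla u_2 .
\end{equation}

\begin{proposition}\label{prop:stokes}
Let $c$ be the mean value of $p$ over $S_\delta$. Then
\begin{align}
\|\phi-c\|+\|p-c\|&\lesssim\|\bff\|+M^2\sqrt D,\label{eq:traction}\\
\|\omega\|_{L^4(\Omega_h)}&\lesssim M\big(\|\bff\|+M^2\sqrt D\big).\label{eq:L4}
\end{align}
\end{proposition}

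\begin{proof}
We may assume that $c=0$. Ne\v cas' inequality in the flat strip $S_\delta$ gives
\begin{equation}\label{eq:necas}
\|p\|_{L^2(S_\delta)}\lesssim\|\nabla p\|_{H^{-1}(S_\delta)}\lesssim\|\bff\|+\sqrt D .
\end{equation}
Since $\Delta\bu=(-\omega_y,\omega_x)$, the Stokes system reads
\begin{equation}\label{eq:CR}
p_x+\omega_y=-f_1,\qquad p_y-\omega_x=-f_2 .
\end{equation}

\noindent{\bf Step 1:} \emph{The vorticity on the boundary.}
Let $\zeta(y)=\min\{1,2y/\delta-1\}$, so that $\zeta=-1$ on the bottom and $\zeta=1$ on the graph. We test \eqref{eq:stokes} with $\bw=\zeta\partial_y\bu\in H^1(\Omega_h)$. By \eqref{eq:traces}, $\bw=s(1,h_x)$ on the graph, while $\bw=(\omega,0)$ on the bottom. Thus $\bw$ is tangential on the whole boundary, and
\[
-\int_{\Omega_h}\nabla p\cdot\bw=\int_{\Omega_h}\zeta'p\,\partial_yu_2 .
\]
Next we use $\curl\bw=\zeta\omega_y-\zeta'\partial_yu_1$ and the last identity in \eqref{eq:traces}:
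\begin{align*}
\int_{\Omega_h}(-\omega_y,\omega_x)\cdot\bw
&=\int_\T\omega(\omega-V_x)\big|_{y=h}\dd x+\|\omega\|_B^2-\int_{\Omega_h}\omega\curl\bw\\
&=\tfrac12\|\omega\|_\Gamma^2+\tfrac12\|\omega\|_B^2-\int_\T\omega|_{y=h}V_x\dd x+\int_{\Omega_h}\zeta'\big(\tfrac12\omega^2+\omega\,\partial_yu_1\big).
\end{align*}
The sum of these two expressions equals $\int_{\Omega_h}\bff\cdot\bw$. As $\zeta'$ vanishes outside $S_\delta$, estimate \eqref{eq:necas} and Young's inequality yield
\[
\|\omega\|_\Gamma^2+\|\omega\|_B^2\lesssim D+\|\bff\|\sqrt D .
\]
The slope does not appear in this bound. Multiplying by $M^2$, we deduce that
\begin{equation}\label{eq:omega}
M\big(\|\omega\|_\Gamma+\|\omega\|_B\big)\lesssim\|\bff\|+M^2\sqrt D .
\end{equation}

\noindent{\bf Step 2:} \emph{The pressure.}
By \eqref{eq:CR}, the field $\mathbf X=(-2p\omega,\,p^2-\omega^2)\in W^{1,1}(\Omega_h)$ satisfies $\Div\mathbf X=2\omega f_1-2pf_2$. Hence
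\[
\|\Div\mathbf X\|_{L^1(\Omega_h)}\leq R_1:=2\|\bff\|\big(\|p\|+\|\omega\|\big).
\]
For $\theta\in[0,1]$, the flux of $\mathbf X$ through the graph of $\theta h$ is
\[
\Phi(\theta)=\int_\T\big(p^2-\omega^2+2\theta h_xp\omega\big)(x,\theta h(x))\dd x .
\]
The divergence theorem gives $\Phi(\theta)\leq\Phi(0)+R_1$. It also gives $\Phi(0)\leq\int_\T p^2(x,y)\dd x+R_1$ for every $y\in(0,\delta)$. We average over $y$ and use \eqref{eq:necas}. Since the integrand of $\Phi(\theta)$ is at least $\frac12p^2-2M^2\omega^2$, we arrive at
\begin{equation}\label{eq:slices}
\int_\T p^2(x,\theta h)\dd x\lesssim M^2\int_\T\omega^2(x,\theta h)\dd x+\|\bff\|\|p\|+\|\bff\|^2+D .
\end{equation}
Integrating over $\theta\in(0,1)$ and absorbing $\|p\|$, we obtain $\|p\|\lesssim\|\bff\|+M\sqrt D$. We insert this into \eqref{eq:slices} with $\theta=0$ and $\theta=1$. Together with \eqref{eq:omega}, this gives
\begin{equation}\label{eq:ptrace}
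\|p\|_\Gamma+\|p\|_B\lesssim\|\bff\|+M^2\sqrt D .
\end{equation}
Now \eqref{eq:traction} follows from \eqref{eq:phi}, \eqref{eq:omega} and \eqref{eq:ptrace}.

\smallskip
\noindent{\bf Step 3:} \emph{Higher integrability.}
By \eqref{eq:CR}, the function $F=p-i\omega$ satisfies $(\partial_x+i\partial_y)F=-f_1-if_2$ in $\Omega_h$. We extend $F$ by zero to $\T^2_K$. For smooth $\psi$ on $\T_K^2$, the embedding $W^{1,4/3}\hookrightarrow L^4$ gives
\[
\int_\T\sup_y|\psi|^2\dd x\lesssim\int_{\T_K^2}\big(|\psi|^2+|\psi||\psi_y|\big)\lesssim\|\psi\|_{W^{1,4/3}}^2 .
\]
Integration by parts in $\Omega_h$ therefore shows that
\[
\Big|\int_{\T_K^2}F\,(\partial_x+i\partial_y)\psi\Big|\lesssim\big(\|\bff\|+M\|F\|_\Gamma+\|F\|_B\big)\|\psi\|_{W^{1,4/3}} .
\]
By the Calder\'on--Zygmund inequality, every smooth $g$ with zero mean equals $(\partial_x+i\partial_y)\psi$ for some $\psi$ with $\|\psi\|_{W^{1,4/3}}\lesssim\|g\|_{L^{4/3}}$. Duality yields
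\[
\|F\|_{L^4}\lesssim\|F\|+\|\bff\|+M\|F\|_\Gamma+\|F\|_B ,
\]
and \eqref{eq:L4} follows from Steps 1 and 2.
\end{proof}

We now introduce an extension of $V$ which does not depend on $h$. Since $V$ has zero mean, it has a periodic primitive $Q$ with zero mean. We set
\begin{equation}\label{eq:Lambda}
\bL=\big(-Q(x)\chi'(y),\,V(x)\chi(y)\big).
\end{equation}
This field is solenoidal, vanishes near the bottom, and equals $V\be_2$ for $y\geq\delta/2$. Moreover,
\begin{equation}\label{eq:Lambdaest}
\|\bL\|_{L^\infty}+\|\nabla\bL\|\lesssim\|V_x\|,\qquad\|\nabla\bL\|_{L^\infty}+\|\nabla^2\bL\|\lesssim\|V_{xx}\| .
\end{equation}

\begin{corollary}\label{cor:sup}
We have $\|\bu\|_{L^\infty}^2\lesssim1+D\log\big(e+M+D+\|\bff\|+\|V_{xx}\|\big)$.
\end{corollary}

\begin{proof}
The field $\bv=\bu-\bL$ has zero trace, so its extension by zero is a solenoidal element of $H^1(\T_K^2)$. Poincar\'e's inequality in $y$ gives $\|\bv\|_{H^1}\lesssim\sqrt D$. On the torus we also have
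\[
\|\nabla\bv\|_{L^4}\lesssim\|\curl\bv\|_{L^4}\lesssim\|\omega\|_{L^4(\Omega_h)}+\|V_{xx}\| .
\]
The claim follows from \eqref{eq:BW}, \eqref{eq:L4} and \eqref{eq:Lambdaest}.
\end{proof}

\section{The acceleration estimate}\label{sec:acc}

We prove the estimate uniformly for small $\alpha\geq0$, so that it can also be used to construct solutions. For a strong solution of $(\mathrm P_\alpha)$ we set
\[
G=\|\nabla\bu\|^2+\|V_x\|^2+\|h_{xx}\|^2+\alpha\|h_{xxx}\|^2,\qquad A^2=\|\dot\bu\|^2+\|V_t\|^2+\|V_{xx}\|^2 .
\]
Terms with a factor $\alpha$ are omitted when $\alpha=0$.

\begin{theorem}\label{thm:acc}
Let $\delta,K,\bar E>0$. There are $\alpha_0>0$ and $C$, depending only on $\beta,\delta,K,\bar E$, with the following property. If $0\leq\alpha\leq\alpha_0$ and $(\bu,p,h)$ is a strong solution of $(\mathrm P_\alpha)$ on $[0,T]$ with $\delta\leq h\leq K$ and $E(0)\leq\bar E$, then
\begin{equation}\label{eq:acc}
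\sup_{[0,T]}G+\int_0^TA^2\dd t\leq\big(e+G(0)\big)^C .
\end{equation}
Moreover,
\begin{equation}\label{eq:acc2}
\int_0^T\big(\|\partial_t\bu\|^2+\|\bu\|_{H^2}^2+\|p\|_{H^1}^2\big)\dd t\leq C',
\end{equation}
where $C'$ depends only on $\beta,\delta,K,\bar E$ and an upper bound for $G(0)$.
\end{theorem}

With $\bL$ from \eqref{eq:Lambda}, the test function for the fluid is
\[
\bw=\partial_{\bL}\bu-\bu\cdot\nabla\bL,\qquad\partial_{\bL}:=\partial_t+\bL\cdot\nabla .
\]
It belongs to $L^2$ in space-time. The correction $\bu\cdot\nabla\bL$ makes it solenoidal; this device is taken from \cite{CT,GH}.

\begin{lemma}\label{lem:identity}
For a strong solution, $\|\nabla\bu\|^2$ is absolutely continuous in time and
\begin{equation}\label{eq:identity}
\frac12\ddt\|\nabla\bu\|^2+\int_{\Omega_h}\dot\bu\cdot\bw+\int_\T\phi V_t
=\int_{\Omega_h}\big(\nabla\bu:\nabla(\bu\cdot\nabla\bL)-\partial_k\Lambda_j\,\partial_j\bu\cdot\partial_k\bu\big).
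\end{equation}
\end{lemma}

\begin{proof}
The field $\bL$ is solenoidal and moves with the boundary. Reynolds' transport theorem thus takes the form $\ddt\int_{\Omega_h}g=\int_{\Omega_h}\partial_{\bL}g$. We first claim that
\begin{equation}\label{eq:id1}
\frac12\ddt\|\nabla\bu\|^2=-\int_{\Omega_h}\Delta\bu\cdot\partial_{\bL}\bu+\int_\T(\bN\cdot\nabla u_2)|_{y=h}V_t-\int_{\Omega_h}\partial_k\Lambda_j\,\partial_j\bu\cdot\partial_k\bu .
\end{equation}
Let $\hat\bu_n$ and $V_n$ be mollifications in time of $\hat\bu$ and $V$, and put $\bu_n(t,x,y)=\hat\bu_n(t,x,y/h(t,x))$. We do not mollify $h$ or $\bL$. Then $\partial_{\bL}\bu_n$ lies in $L^2_tH^1$. Its trace is $\partial_tV_n\be_2$ on the graph and zero on the bottom. The transport theorem and integration by parts give \eqref{eq:id1} for $(\bu_n,V_n)$. Locally in time, $\hat\bu_n\to\hat\bu$ in $H^1_tL^2\cap L^2_tH^2\cap C_tH^1$ and $\partial_tV_n\to V_t$ in $L^2_tL^2$. So we may pass to the limit in the time-integrated identity, and \eqref{eq:id1} follows.

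Next let $q=q(x,y)$ be smooth. We differentiate the identity $\int_{\Omega_h}\bu\cdot\nabla q=\int_\T Vq(x,h)\dd x$ in time and obtain
\[
\int_{\Omega_h}\bw\cdot\nabla q+\int_{\Omega_h}\bu\cdot\nabla(\bL\cdot\nabla q)=\int_\T\big(V_tq+V^2q_y\big)\big|_{y=h}\dd x .
\]
The second terms on the two sides are equal, by the divergence theorem. Using a countable dense family of functions $q$, we see that for a.e.\ $t$ the remaining identity holds for all $q\in H^1(\Omega_{h(t)})$. In particular,
\begin{equation}\label{eq:id2}
\int_{\Omega_h}\bw\cdot\nabla p=\int_\T p|_{y=h}V_t .
\end{equation}

Finally, $\bu\cdot\nabla\bL$ has zero trace, since it equals $u_1V_x\be_2$ near the graph. Hence
\[
-\int_{\Omega_h}\Delta\bu\cdot(\bu\cdot\nabla\bL)=\int_{\Omega_h}\nabla\bu:\nabla(\bu\cdot\nabla\bL).
\]
We multiply $\dot\bu=\Delta\bu-\nabla p$ by $\bw$ and use this identity together with \eqref{eq:id1}, \eqref{eq:id2} and \eqref{eq:phi}. The result is \eqref{eq:identity}.
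\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:acc}]
In Steps 1--3 the constants depend only on $\beta,\delta,K,\bar E$. For a.e.\ $t$, the results of Section \ref{sec:stokes} apply with $\bff=\dot\bu$.

\smallskip
\noindent{\bf Step 1:} \emph{Testing with the acceleration.}
Put $R=D(D+\|\bu\|_{L^\infty}^2)$. By \eqref{eq:Lambdaest}, the right-hand side of \eqref{eq:identity} is at most $C\|V_{xx}\|\sqrt R$, and
\[
\|\bw-\dot\bu\|^2=\|(\bL-\bu)\cdot\nabla\bu-\bu\cdot\nabla\bL\|^2\lesssim R .
\]
The wall equation gives
\[
\int_\T\phi V_t=\|V_t\|^2+\ddt\Big(\tfrac12\|V_x\|^2+Z\Big)-\beta\|V_x\|^2-\alpha\|V_{xx}\|^2,\qquad
Z:=\int_\T(\beta h_x-\alpha h_{xxx})V_x .
\]
This identity and the one in the next step are justified by mollification in $x$. Altogether,
\begin{equation}\label{eq:first}
\ddt\big(\tfrac12D+Z\big)+\tfrac12\|\dot\bu\|^2+\|V_t\|^2\leq\alpha\|V_{xx}\|^2+C\|V_{xx}\|\sqrt R+C(R+D).
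\end{equation}

\noindent{\bf Step 2:} \emph{The second test of the wall equation.}
We multiply \eqref{eq:family} by $-2V_{xx}$, which has zero mean. Young's inequality and \eqref{eq:traction} give
\begin{equation}\label{eq:second}
\ddt\big(\|V_x\|^2+\beta\|h_{xx}\|^2+\alpha\|h_{xxx}\|^2\big)+\|V_{xx}\|^2\leq\|\phi-c\|^2\leq C_1\big(\|\dot\bu\|^2+M^4D\big),
\end{equation}
with $C_1=C_1(\delta,K)\geq1$. Since $\|h_x\|_{L^\infty}^2\leq2\|h_x\|\|h_{xx}\|$ and $\beta\|h_x\|^2\leq2\bar E$, we have
\begin{equation}\label{eq:M}
M^4\lesssim1+\|h_{xx}\|^2 .
\end{equation}

\noindent{\bf Step 3:} \emph{Closing the estimate.}
Let $\kappa=1/(4C_1)$ and $\alpha_0=\kappa/4$. For $\alpha\leq\alpha_0$, Young's inequality shows that
\[
|Z|\leq\tfrac14D+4\beta\bar E+\tfrac\kappa2\alpha\|h_{xxx}\|^2 .
\]
Consequently, the functional
\[
\cG=e+4\beta\bar E+\tfrac12D+Z+\kappa\big(\|V_x\|^2+\beta\|h_{xx}\|^2+\alpha\|h_{xxx}\|^2\big)
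\]
is at least $e$ and is comparable to $e+G$. We add $\kappa$ times \eqref{eq:second} to \eqref{eq:first}. The terms on the right which contain $\dot\bu$ or $V_{xx}$ can be absorbed. By \eqref{eq:M} and Corollary \ref{cor:sup}, we are left with
\[
\ddt\cG+\frac\kappa4A^2\lesssim R+D\cG\lesssim D\cG\log\cG+D^2\log(1+A).
\]
For any $\varepsilon>0$, distinguishing the cases $A\geq D^2/\varepsilon$ and $A<D^2/\varepsilon$, we find
\[
D^2\log(1+A)\leq\varepsilon A^2+D^2\log(1+D^2/\varepsilon).
\]
We fix $\varepsilon$ small and use $D\lesssim\cG$ to obtain
\begin{equation}\label{eq:ode}
\ddt\cG+\frac\kappa8A^2\leq C\,D\,\cG\log\cG .
\end{equation}
By \eqref{eq:energy} we have $\int_0^TD\dd t\leq\bar E$. Hence $\log\cG(t)\leq e^{C\bar E}\log\cG(0)$. Integrating \eqref{eq:ode} once more gives \eqref{eq:acc}.

\smallskip
\noindent{\bf Step 4:} \emph{The remaining norms.}
Now $h$ is bounded in $H^2(\T)$, and the constants may also depend on the bound for $G(0)$. Theorem \ref{thm:GH}(b) yields $\|\bu\|_{H^2}+\|\nabla p\|\lesssim A$. Since $\phi$ has zero mean, $|c|\leq\|\phi-c\|$, so \eqref{eq:traction} gives $\|p\|\lesssim A+\sqrt D$. Finally,
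\[
\|\partial_t\bu\|\leq\|\dot\bu\|+\|\bu\|_{L^\infty}\|\nabla\bu\|\lesssim A+\|\bu\|_{H^2}\lesssim A .
\]
This proves \eqref{eq:acc2}.
\end{proof}

\section{Local strong solutions}\label{sec:loc}

The acceleration estimate gives a time of existence which depends only on the energy and on the distance to the bottom.

\begin{theorem}\label{thm:loc}
Let the data satisfy \eqref{eq:data}, and put $m_0=\min h_0$. Then $(\mathrm P_0)$ has a strong solution on $[0,T_0]$, where $T_0=3m_0^2/(E_0+1)$.
\end{theorem}

\begin{proof}
Let $g^\alpha$ be a mollification of $h_0$ at scale $\alpha^{1/4}$, and set $h_0^\alpha=g^\alpha+\|g^\alpha-h_0\|_{L^\infty}$. Then $h_0^\alpha\geq h_0$. As $\alpha\to0$, we have $h_0^\alpha\to h_0$ in $H^2(\T)$ and $\alpha\|\partial_x^3h_0^\alpha\|^2\to0$.

We extend $\bu_0$ by $h_1\be_2$ to a field $\bu_0^\alpha$ on $\Omega_{h_0^\alpha}$. The data $(\bu_0^\alpha,h_0^\alpha,h_1)$ satisfy \eqref{eq:data}. For small $\alpha$ their energy is at most $E_0+1$, and $G(0)$ is bounded independently of $\alpha$.

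Let $(\bu^\alpha,p^\alpha,h^\alpha)$ be the solution given by Theorem \ref{thm:GH}(a). By \eqref{eq:height} and the choice of $T_0$, we have $m_0/2\leq h^\alpha\leq K$ on $[0,T_0]$, with $K$ independent of $\alpha$. Theorem \ref{thm:acc} then gives a subsequence along which
\begin{align*}
h^\alpha&\rightharpoonup h&&\text{in }H^1(0,T_0;H^2(\T))\cap H^2(0,T_0;L^2(\T)),\\
\hat\bu^\alpha&\rightharpoonup\hat\bu&&\text{in }H^1(0,T_0;L^2(S_1))\cap L^2(0,T_0;H^2(S_1)),\\
\hat p^\alpha&\rightharpoonup\hat p&&\text{in }L^2(0,T_0;H^1(S_1)).
\end{align*}
By the Aubin--Lions lemma, $h^\alpha$, $h_x^\alpha$ and $h_t^\alpha$ converge uniformly, and $\hat\bu^\alpha$ converges in $C_tL^2\cap L^2_tH^1$.

In the variables $(x,z)\in S_1$, the derivatives $\partial_t,\partial_x,\partial_y$ become
\[
\partial_t-\frac{zh_t^\alpha}{h^\alpha}\partial_z,\qquad\partial_x-\frac{zh_x^\alpha}{h^\alpha}\partial_z,\qquad\frac1{h^\alpha}\partial_z .
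\]
Their coefficients converge uniformly. After multiplication by $h^\alpha$, the Laplacian is in divergence form, again with uniformly convergent coefficients. Hence the fluid equations pass to the limit in the sense of distributions.

The traces of $\nabla\hat\bu^\alpha$ and $\hat p^\alpha$ at $z=1$ converge weakly in $L^2$, so $\phi^\alpha\rightharpoonup\phi$. Also $\alpha h^\alpha_{xxxx}\to0$ in distributions. This gives \eqref{eq:string}. The boundary and initial conditions are preserved by the above convergences, and the limit has the regularity required in Definition \ref{def:strong}.
\end{proof}

\section{Weak-strong uniqueness}\label{sec:ws}

\begin{theorem}\label{thm:ws}
Let $(\bU,P,H)$ be a strong solution and $(\bu,h)$ a weak solution of $(\mathrm P_0)$ on $[0,T]$, with the same data satisfying \eqref{eq:data}. Then $h=H$ and $\bu=\bU$.
\end{theorem}

\begin{proof}
We write $W=H_t$, $V=h_t$ and $\eta=H-h$. The function $\eta$ lies in $H^1(I;H^1(\T))$, has zero spatial mean, and vanishes at $t=0$. Choose $\delta,K>0$ with $\delta\leq h,H\leq K-1$, and put
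\[
\lambda=1+\|\bU\|_{H^2}+\|\partial_t\bU\|+\|P\|_{H^1}+\|W_t\|\in L^2(I).
\]
Let $\varepsilon\in(0,1)$ be a small constant, to be fixed in Step 1. We consider $T_1\in(0,T]$ and a number $r$ such that
\begin{equation}\label{eq:r}
0<r\leq\varepsilon^2,\qquad\max_{[0,T_1]}\|\eta_x\|\leq\varepsilon\sqrt r ,
\end{equation}
and we work on $[0,T_1]$. The constants may depend on $\beta,\delta,K$ and the strong solution. They do not depend on $\varepsilon$, $r$ or $T_1$.

\smallskip
\noindent{\bf Step 1:} \emph{A change of variables which leaves a gap.}
Let $\eta^d$ be the mollification of $\eta$ in $x$ at scale $d\in(0,K]$, with a fixed smooth kernel of compact support. Let $\partial$ stand for $\partial_x$ or $\partial_d$, and let $\mathscr M$ be the Hardy--Littlewood maximal operator on $\T$. Both $\partial\eta^d$ and $d\,\partial^2\eta^d$ are convolutions of $\eta_x$ with kernels of size $O(1/d)$, supported in intervals of length $O(d)$. Hence
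\begin{equation}\label{eq:moll}
|\eta^d-\eta|\lesssim\sqrt d\,\|\eta_x\|,\qquad|\partial\eta^d|+d\,|\partial^2\eta^d|\lesssim\min\big\{\mathscr M\eta_x,\ d^{-1/2}\|\eta_x\|\big\}.
\end{equation}
The same bounds hold for $\eta_t$ in place of $\eta$.

On $\Omega_H$ we let the scale depend on the distance to the wall, as in the Dahlberg--Kenig--Stein change of variables \cite{Da}. We set
\[
d=r+H(t,x)-y,\qquad\sigma=\chi(y)\big(r+\eta^{d}(t,x)\big),\qquad\Theta(t,x,y)=(x,y-\sigma).
\]
To state the bounds for $\sigma$, we introduce two functions of $(t,x)$:
\[
g=\mathscr M\eta_x+\sqrt r\,\big(1+|H_{xx}|+|W_x|\big),\qquad g_1=\mathscr M\eta_{tx}+\|\eta_{tx}\| .
\]
The maximal theorem and \eqref{eq:r} give
\begin{equation}\label{eq:g}
\|g\|\lesssim\sqrt r,\qquad\|g_1\|\lesssim\|\eta_{tx}\| .
\end{equation}
We have $r\leq d\leq K$, and $H_x$ and $W$ are bounded. The chain rule, together with \eqref{eq:12}, \eqref{eq:r} and \eqref{eq:moll}, therefore yields
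\begin{equation}\label{eq:sigma}
|\nabla\sigma|\lesssim\min\{\varepsilon,g\},\qquad d|\nabla^2\sigma|\lesssim g,\qquad d|\nabla\sigma_y|\lesssim1,\qquad|\sigma_t|+d|\nabla\sigma_t|\lesssim g+g_1 .
\end{equation}
Here $H_{xx}$ occurs only in $\sigma_{xx}$, and $W_x$ only in $\sigma_{tx}$. Each is multiplied by $\chi\,\partial_d\eta^d$, which is $O(\sqrt r/d)$.

We now fix $\varepsilon$ so small that $|\nabla\sigma|\leq\frac12$ and $|\eta^r-\eta|\leq r/2$. Then $\Theta(t)$ is uniformly bi-Lipschitz, preserves vertical lines, and has Jacobian $J=1-\sigma_y$. It maps $\Omega_H$ onto $\Omega_{\tilde h}$, where $\tilde h=H-r-\eta^r$. Since $h-\tilde h=r+\eta^r-\eta$, we have
\begin{equation}\label{eq:gap}
\tfrac12r\leq h-\tilde h\leq\tfrac32r .
\end{equation}
For a function $F$ on $\Omega_{\tilde h}$ we write $F^\sharp=F\circ\Theta$. Then
\begin{equation}\label{eq:chain}
(\partial_yF)^\sharp=J^{-1}\partial_yF^\sharp,\quad(\nabla F)^\sharp=\nabla F^\sharp+(\partial_yF)^\sharp\nabla\sigma,\quad(\partial_tF)^\sharp=\partial_tF^\sharp+(\partial_yF)^\sharp\sigma_t .
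\end{equation}

\noindent{\bf Step 2:} \emph{The comparison field.}
On $\Omega_{\tilde h}$ we define $\tU$ as the Piola transform of $\bU$, that is,
\[
\tU^\sharp=J^{-1}(\nabla\Theta)\bU=\bU+U_1\mathbf m,\qquad\mathbf m=J^{-1}(\sigma_y,-\sigma_x).
\]
For $y\geq\tilde h$ we set $\tU=W\be_2$. The two definitions have the same trace on the graph of $\tilde h$, because $U_1$ vanishes on the graph of $H$. So the space-time derivatives of $\tU$ have no singular part there. The field $\tU$ is solenoidal in $S_K$ and vanishes on the bottom.

Put $b=|\bU|+|\nabla\bU|+|U_1|/d$. From \eqref{eq:sigma} and \eqref{eq:chain} we first get $|(\partial_y\tU)^\sharp|\lesssim b$, and then
\begin{equation}\label{eq:tU}
\begin{aligned}
|\tU^\sharp-\bU|&\lesssim\min\{1,g\}|\bU|,\\
|(\nabla\tU)^\sharp-\nabla\bU|&\lesssim gb,\\
|(\partial_t\tU)^\sharp-\partial_t\bU|&\lesssim\min\{1,g\}|\partial_t\bU|+(g+g_1)b .
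\end{aligned}
\end{equation}
Hardy's inequality on vertical segments, and \eqref{eq:strip} after flattening, give
\[
\sup_x\big(\|b(x,\cdot)\|_{L^2(0,H(x))}+\|P(x,\cdot)\|_{L^2(0,H(x))}\big)\lesssim\lambda .
\]
Since $g$ and $g_1$ do not depend on $y$, it follows from \eqref{eq:g} that
\begin{equation}\label{eq:gb}
\|gb\|+\|gP\|\lesssim\lambda\sqrt r,\qquad\|g_1b\|\lesssim\lambda\|\eta_{tx}\| .
\end{equation}
In particular, $\|\nabla\tU\|_{L^2(S_K)}\lesssim\lambda$, and the pair $(\tU,W)$ has the regularity \eqref{eq:testclass}. By \eqref{eq:gap} it is admissible in \eqref{eq:weak}.

At a time when $\eta(t)=0$ we have $\sigma=r\chi$. Then $|\mathbf m|\lesssim r$, and $\Theta$ moves points vertically by at most $r$. As $\bar\bU$ is bounded in $H^1$, uniformly in time, we conclude that
\begin{equation}\label{eq:init}
\|\tU(t)-\bar\bU(t)\|_{L^2(S_K)}\lesssim r\qquad\text{whenever }\eta(t)=0 .
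\end{equation}

\noindent{\bf Step 3:} \emph{The relative energy.}
Let $\bz=\bar\bu-\tU$ and $\xi=V-W=-\eta_t$, so that $\bz=\xi\be_2$ for $y\geq h$. We define
\[
\cE=\tfrac12\big(\|\bz\|_{L^2(\Omega_h)}^2+\|\xi\|^2+\beta\|\eta_x\|^2\big),\qquad\cD=\|\nabla\bz\|_{L^2(\Omega_h)}^2+\|\xi_x\|^2 .
\]
Then $\|\bz\|_{L^2(S_K)}^2\lesssim\cE$ and $\|\bz\|_{H^1(S_K)}^2\lesssim\cD$. Thus \eqref{eq:strip} can be applied to $\bz$, however rough $h$ is. By \eqref{eq:init}, $\cE(0)\lesssim r^2$.

We have
\[
\int_{\Omega_h}|\tU|^2=\int_{S_K}|\tU|^2-\int_\T(K-h)W^2,\qquad
\int_{\Omega_h}\bu\cdot\nabla|\tU|^2=\int_{S_K}\bar\bu\cdot\nabla|\tU|^2=\int_\T VW^2 .
\]
Differentiating the first identity and using the second, we get
\begin{equation}\label{eq:transport}
\frac12\ddt\int_{\Omega_h}|\tU|^2=\int_{\Omega_h}\tU\cdot(\partial_t\tU+\bu\cdot\nabla\tU).
\end{equation}
We take the energy inequality for $(\bu,h)$ and subtract \eqref{eq:weak} with the test functions $(\tU,W)$. We then add the time integrals of \eqref{eq:transport} and of
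\[
\ddt\int_\T\big(\tfrac12W^2+\tfrac\beta2H_x^2-\beta h_xH_x\big)=\int_\T\big(WW_t-\beta H_x\xi_x-\beta h_xW_x\big).
\]
For a.e.\ $t$ this gives
\begin{equation}\label{eq:rel}
\cE(t)+\int_0^t\cD\dd s\leq\cE(0)-\int_0^t\mathcal R\dd s,
\end{equation}
where, with $\phi_H=W_t-W_{xx}-\beta H_{xx}$,
\[
\mathcal R=\int_{\Omega_h}\big((\partial_t\tU+\bu\cdot\nabla\tU)\cdot\bz+\nabla\tU:\nabla\bz\big)+\int_\T\phi_H\xi .
\]

\noindent{\bf Step 4:} \emph{The remainder.}
We insert $\bu=\tU+\bz$ and separate the gap $\Omega_h\setminus\Omega_{\tilde h}$, in which $\tU=W\be_2$. This gives $\mathcal R=\mathrm I+\mathrm{II}+\mathrm{III}$, with
\begin{align*}
\mathrm I&=\int_{\Omega_h}(\bz\cdot\nabla\tU)\cdot\bz,\qquad\qquad
\mathrm{II}=\int_{\Omega_h\setminus\Omega_{\tilde h}}\big(W_tz_2+W_x\partial_xz_2\big),\\
\mathrm{III}&=\int_{\Omega_H}J\big((\partial_t\tU+\tU\cdot\nabla\tU)^\sharp\cdot\bz^\sharp+(\nabla\tU)^\sharp:(\nabla\bz)^\sharp\big)+\int_\T\phi_H\xi .
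\end{align*}
By \eqref{eq:strip} and \eqref{eq:gap},
\[
|\mathrm I|\lesssim\lambda\sqrt{\cE\cD},\qquad|\mathrm{II}|\lesssim\lambda\sqrt{r\cD}.
\]

To estimate $\mathrm{III}$, we test the momentum equation of the strong solution with $\bz^\sharp\in H^1(\Omega_H)$:
\begin{equation}\label{eq:strongtest}
\int_{\Omega_H}\big((\partial_t\bU+\bU\cdot\nabla\bU)\cdot\bz^\sharp+\nabla\bU:\nabla\bz^\sharp-P\Div\bz^\sharp\big)+\int_\T\mathbf t\cdot\bz(x,\tilde h)\dd x=0 .
\end{equation}
Here $\mathbf t$ is the trace of $P\bN_H-\bN_H\cdot\nabla\bU$ on the graph of $H$, with $\bN_H=(-H_x,1)$. It satisfies $\|\mathbf t\|\lesssim\lambda$, and $\mathbf t\cdot\be_2=\phi_H$ by \eqref{eq:string} and \eqref{eq:phi}.

We have $|J-1|\lesssim g$. Since $\Div\bz=0$, formula \eqref{eq:chain} also gives
\[
|\nabla\bz^\sharp-(\nabla\bz)^\sharp|+|\Div\bz^\sharp|\lesssim g|(\nabla\bz)^\sharp| .
\]
We subtract \eqref{eq:strongtest} from $\mathrm{III}$ and use \eqref{eq:tU}. This yields
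\begin{align*}
|\mathrm{III}|&\lesssim\int_{\Omega_H}\big(g|\partial_t\bU|+gb(1+|\bU|)+g_1b\big)|\bz^\sharp|+\int_{\Omega_H}g(b+|P|)|(\nabla\bz)^\sharp|\\
&\quad+\int_\T|\mathbf t|\,|\bz(x,\tilde h)-\xi\be_2|\dd x .
\end{align*}
By \eqref{eq:strip}, \eqref{eq:g} and \eqref{eq:gb}, the three parts of the first integral are bounded by
\begin{gather*}
\|\partial_t\bU\|\,\|g\|\sup_x\|\bz^\sharp(x,\cdot)\|_{L^2}\lesssim\lambda\sqrt{r\cD},\qquad
\|gb\|\,\big\|1+|\bU|\big\|_{L^4}\|\bz^\sharp\|_{L^4}\lesssim\lambda\sqrt{r\cD},\\
\|g_1b\|\,\|\bz^\sharp\|\lesssim\lambda\sqrt{\cD\cE}.
\end{gather*}
The second integral is at most $C\lambda\sqrt{r\cD}$, by \eqref{eq:gb}. The same bound holds for the third, because \eqref{eq:gap} implies
\[
|\bz(x,\tilde h)-\xi\be_2|^2\leq\tfrac32r\int_{\tilde h}^h|\partial_y\bz|^2\dd y .
\]
In total, $|\mathcal R|\leq\cD+C\lambda^2(r+\cE)$. Inequality \eqref{eq:rel} and Gr\"onwall's lemma now give
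\begin{equation}\label{eq:final}
\operatorname*{ess\,sup}_{(0,T_1)}\cE\leq C_2\,r\Big(r+\int_0^{T_1}\lambda^2\dd t\Big)
\end{equation}
for all $r$ and $T_1$ satisfying \eqref{eq:r}.

\smallskip
\noindent{\bf Step 5:} \emph{The choice of $r$.}
Put $r_*=\varepsilon^{-2}\max_{[0,T_1]}\|\eta_x\|^2$. This number tends to zero with $T_1$. We fix $T_1>0$ so small that
\[
r_*\leq\varepsilon^2,\qquad C_2\Big(r_*+\int_0^{T_1}\lambda^2\dd t\Big)<\frac{\beta\varepsilon^2}2 .
\]
If $r_*>0$, then $r=r_*$ satisfies \eqref{eq:r}. The left-hand side of \eqref{eq:final} is at least $\beta\varepsilon^2r_*/2$, which is a contradiction. Hence $h=H$ on $[0,T_1]$. Every $r\in(0,\varepsilon^2]$ is now admissible. Letting $r\to0$ in \eqref{eq:final} and \eqref{eq:init}, we obtain $\bu=\bU$ a.e.\ on $(0,T_1)$.

Finally, let $t_0$ be the largest time up to which the two solutions coincide, and suppose that $t_0<T$. The strong solution satisfies \eqref{eq:energy} and \eqref{eq:weak} at time $t_0$. Subtracting these identities from (d) and (c) of Definition \ref{def:weak}, we see that $(\bu,h)$ is a weak solution on $[t_0,T]$ with data $(\bU,H,W)(t_0)$. The argument above then applies from time $t_0$ and contradicts its maximality.
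\end{proof}

\section{The main result}\label{sec:main}

The following theorem contains Theorem \ref{thm:intro} and Corollary \ref{cor:intro}.

\begin{theorem}\label{thm:main}
Let the data satisfy \eqref{eq:data}. There are $T^*\in(0,\infty]$ and a strong solution $(\bu,p,h)$ of \eqref{eq:fluid}--\eqref{eq:bc} on $[0,T^*)$ with the following properties.
\begin{itemize}
\item[(a)] If $T^*<\infty$, then $h(t)$ converges uniformly as $t\to T^*$, and the limit vanishes at some point.
\item[(b)] If $T<T^*$ and $h\geq\delta>0$ on $[0,T]\times\T$, then
\begin{align*}
&\sup_{[0,T]}\big(\|\bu\|_{H^1}^2+\|h\|_{H^2}^2+\|h_t\|_{H^1}^2\big)\\
&\qquad+\int_0^T\big(\|\partial_t\bu\|^2+\|\bu\|_{H^2}^2+\|p\|_{H^1}^2+\|h_{tt}\|^2+\|h_t\|_{H^2}^2\big)\dd t\leq C,
\end{align*}
where $C$ depends on $\delta$, the physical constants and the norms of the data, but not on $T$.
\item[(c)] If a weak solution with the same data exists on $[0,T]$, then $T<T^*$ and it coincides with $(\bu,h)$.
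\item[(d)] If $E_0<6\beta\bar h^2$, then $T^*=\infty$, and {\rm(b)} holds for all $T$ with $\delta=\bar h-\sqrt{E_0/(6\beta)}$.
\end{itemize}
\end{theorem}

\begin{proof}
Theorem \ref{thm:loc} provides a strong solution for a positive time. By Theorem \ref{thm:ws}, its velocity and height are unique. The equations then determine $\nabla p$ and $\phi$, and hence $p$. Let $[0,T^*)$ be the maximal interval of existence.

Suppose that $T^*<\infty$. By \eqref{eq:height}, $h(t)$ has a uniform limit as $t\to T^*$. If this limit were positive, we would have $h\geq m>0$ on $[0,T^*)\times\T$. At each time $t<T^*$, the state of the solution satisfies \eqref{eq:data} and has energy at most $E_0$. Theorem \ref{thm:loc} would therefore continue the solution up to time $t+3m^2/(E_0+1)$. This exceeds $T^*$ when $t$ is close to $T^*$, a contradiction. This proves (a).

Part (b) is Theorem \ref{thm:acc} with $\alpha=0$ and $K=\bar h+\sqrt{E_0/(6\beta)}$.

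In (c), Theorem \ref{thm:ws} shows that the solutions agree on $[0,T]\cap[0,T^*)$. The height of the weak solution is bounded away from zero on $[0,T]$, so (a) excludes $T^*\leq T$.

Finally, under the assumption of (d), the first inequality in \eqref{eq:height} gives $h\geq\bar h-\sqrt{E_0/(6\beta)}>0$ on $[0,T^*)$. The claim follows from (a) and (b).
\end{proof}

\end{document}
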